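\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}

\title{Sharp bounds for the Cheng--Yau potential of a convex cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\Ent{\operatorname{Ent}}
\newcommand\Vol{\operatorname{Vol}}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal constants in the comparison between the characteristic function of a proper convex cone and its Cheng--Yau potential. The extremal cones are the simplicial cones and the Lorentz cones, and each is characterized by equality at a single point. This gives sharp two-sided estimates for the equation of hyperbolic affine spheres on an arbitrary bounded convex domain. We also show that the entropic, canonical and universal barriers of a convex domain are always ordered in this way.
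\end{abstract}

\section{Introduction}
Let $C\subset\R^n$, $n\geq 2$, be a proper cone, by which we mean a nonempty open convex cone whose closure contains no line. Let $C^*$ be its open dual cone. There are two classical ways of attaching a convex function to $C$ which is compatible with linear maps. The first is explicit. It is the logarithm of the Koszul--Vinberg characteristic function \cite{Vinberg},
$$ U(x)=U_C(x)=\log\int_{C^*}e^{-\langle \xi,x\rangle}d\xi. $$
The second comes from a real Monge--Amp\`ere equation. By the work of Cheng and Yau \cite{CY77,CY82}, there is a unique smooth strictly convex function $F=F_C$ on $C$ such that
\begin{equation}
\label{eq:CY}
\det D^2F=e^{2F},\qquad F\to\infty \textnormal{ at } \partial C,
\end{equation}
and $F(tx)=F(x)-n\log t$ for $t>0$. The level sets of $F$ are the hyperbolic affine spheres asymptotic to $\partial C$, and $F$ is a potential for the complete K\"ahler--Einstein metric on the tube domain over $C$. In convex optimization $U$ is called the universal barrier \cite{Guler} and $F$ the canonical barrier \cite{Hildebrand,Fox}. A third function, the entropic barrier of Bubeck and Eldan \cite{BubeckEldan}, is
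$$ E(x)=E_C(x)=\sup_{\xi\in C^*}\left(n-\langle\xi,x\rangle-U_{C^*}(\xi)\right). $$
With these normalizations, all three equal $-\sum_i\log x_i$ on the positive orthant.

On homogeneous cones the three functions differ by constants. On other cones $F$ is rarely explicit, and it is natural to ask how well it is described by $U$. Sasaki \cite{Sasaki} compared their expansions near a smooth strictly convex boundary. For general cones, Benz\'ecri's compactness theorem shows that invariants of this kind agree up to constants depending on the dimension. This is how Benoist and Hulin \cite{BenoistHulin} compare the affine and Hilbert geometries of a convex domain, but the argument gives no information on the constants. For distances, optimal inequalities were later found by Hildebrand \cite{Hildebrand21}. As far as we know, the optimal constants for the potentials, or equivalently for the associated volume forms, have not been determined.

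Write $|\cdot|$ for Lebesgue measure and $\omega_d$ for the volume of the unit ball in $\R^d$, and put
$$ \kappa_n=\frac{(n-1)!\,\omega_{n-1}}{n^{n/2}}. $$
For example, $\kappa_3=2\pi/\sqrt{27}$, and $\kappa_n^{1/n}\to\sqrt{2\pi/e}$ as $n\to\infty$. By a Lorentz cone we mean a cone over an ellipsoid. The main result is the following.
\begin{theorem}
\label{thm:Cones}
On every proper cone $C\subset\R^n$,
\begin{equation}
\label{eq:Order}
E\leq F\leq U
\end{equation}
and
\begin{equation}
\label{eq:Gap}
U-\log\kappa_n\leq F\leq E+\log\kappa_n.
\end{equation}
Each inequality in \eqref{eq:Order} is an identity if $C$ is simplicial, and is strict at every point otherwise. Each inequality in \eqref{eq:Gap} is an identity if $C$ is a Lorentz cone, and is strict at every point otherwise.
\end{theorem}

Theorem~\ref{thm:Cones} can be restated on a cross section of the cone. Let $\Omega\subset\R^d$ be a bounded convex domain. By \cite{CY77} there is a unique positive concave function $w\in C^\infty(\Omega)\cap C(\overline\Omega)$ such that
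\begin{equation}
\label{eq:AffineSphere}
\det(-D^2w)=w^{-d-2}\ \textnormal{ in }\Omega,\qquad w=0\ \textnormal{ on }\partial\Omega.
\end{equation}
For $y\in\Omega$ let $(\Omega-y)^\circ$ be the polar body of $\Omega-y$, and put
$$\sigma_d=\frac{(d+1)^{(d+1)/2}}{d!}.$$
\begin{corollary}
\label{cor:AffineSphere}
For every $y\in\Omega$,
\begin{equation}
\label{eq:Pointwise}
\sigma_d\leq |(\Omega-y)^\circ|\,w(y)^{d+1}\leq\omega_d.
\end{equation}
Moreover, if $b$ is the barycenter of $\Omega$, then
\begin{equation}
\label{eq:Sup}
\frac{|\Omega|}{\omega_d}\leq w(b)^{d+1}\leq\max_\Omega w^{d+1}\leq\frac{|\Omega|}{\sigma_d}.
\end{equation}
Equality holds in an inequality involving $\sigma_d$ if and only if $\Omega$ is a simplex, and in an inequality involving $\omega_d$ if and only if $\Omega$ is an ellipsoid.
\end{corollary}
\begin{remark}
Eliminating $w$ between \eqref{eq:Pointwise} and \eqref{eq:Sup} gives
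$$ \sigma_d^2\leq|\Omega|\,|(\Omega-y)^\circ|,\qquad |\Omega|\,|(\Omega-b)^\circ|\leq\omega_d^2. $$
These are Mahler's inequality for general convex bodies, recently proved in \cite{OpenAIMahler}, and the Blaschke--Santal\'o inequality. Thus each of them is the product of two sharp inequalities for the affine sphere, one involving only the domain and one involving only its polar.
\end{remark}
\begin{remark}
By \eqref{eq:Sup}, among convex domains of given volume the maximum of $w$ is smallest for ellipsoids and largest for simplices. For the Monge--Amp\`ere eigenvalue, ellipsoids are known to be extremal \cite{BNT}, and simplices are conjectured to be extremal in the other direction (see \cite{Le}). Corollary~\ref{cor:AffineSphere} settles the corresponding question for the projectively invariant exponent $-d-2$. Our argument does not apply to the eigenvalue.
\end{remark}

The densities $w^{-d-1}dy$ and $\omega_d^{-1}|(\Omega-y)^\circ|dy$ are invariant under projective automorphisms of $\Omega$. The first is the volume form of the Blaschke metric $-w^{-1}D^2w$, and the second is the Holmes--Thompson volume of the Funk metric (see \cite{Faifman}). They define volumes $\Vol_B$ and $\Vol_F$ on convex projective manifolds.
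\begin{corollary}
\label{cor:Manifolds}
Let $M=\Omega/\Gamma$ be a closed properly convex projective manifold of dimension $d$. Then
$$ \frac{\sigma_d}{\omega_d}\Vol_B(M)\leq\Vol_F(M)\leq\Vol_B(M). $$
Equality holds on the left if and only if $\Omega$ is a simplex, and on the right if and only if $\Omega$ is an ellipsoid, that is, $M$ is hyperbolic.
\end{corollary}

The ordering \eqref{eq:Order} is not special to cones. Let $\Omega\subset\R^n$ be a bounded convex domain with support function $h_\Omega$. By \cite{CY82} there is a unique smooth strictly convex function $F_\Omega$ on $\Omega$ which solves $\det D^2F_\Omega=e^{2F_\Omega}$ and tends to infinity at $\partial\Omega$. The universal and entropic barriers are now
\begin{align*}
U_\Omega(x)&=\log\int_{\R^n}e^{\langle\xi,x\rangle-h_\Omega(\xi)}d\xi=\log\left(n!\,|(\Omega-x)^\circ|\right),\\
E_\Omega(x)&=n+\sup_{\xi\in\R^n}\left(\langle\xi,x\rangle-\log\int_\Omega e^{\langle\xi,y\rangle}dy\right).
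\end{align*}
\begin{theorem}
\label{thm:Domains}
On every bounded convex domain $\Omega\subset\R^n$,
\begin{equation}
\label{eq:OrderDomain}
E_\Omega<F_\Omega<U_\Omega,
\end{equation}
and neither inequality can be improved by a positive constant independent of $\Omega$. Moreover,
\begin{equation}
\label{eq:GapDomain}
U_\Omega-\frac n2\log\frac{2\pi}{e}\leq F_\Omega\leq E_\Omega+\frac n2\log\frac{2\pi}{e}.
\end{equation}
\end{theorem}
We do not know the optimal constant in \eqref{eq:GapDomain}.

The proofs are short, and they rest on the following earlier work. Klartag \cite{Klartag} observed that $e^{-2U}\det D^2U$ is, up to normalization, a power of the isotropic constant of a section of $C^*$. He compared $U$ and $E$ at a critical point of their difference, and deduced that Mahler's conjecture follows if simplices maximize the isotropic constant. That statement has now been proved in the preprint \cite{OpenAIEntropy}. It is the deep ingredient in \eqref{eq:Order} and \eqref{eq:OrderDomain}, and we use it as stated in Section~\ref{sec:Isotropic}. The inequalities \eqref{eq:Gap} and \eqref{eq:GapDomain} do not depend on it. What we add is that the extremal properties of the isotropic constant make $U$ and $E$ super- and subsolutions of \eqref{eq:CY}, with no loss in the constants. Each can then be compared with $F$ at every point. The comparison principle is a form of Yau's Schwarz lemma for volume forms, developed for Hessian metrics by Fox \cite{Fox}. We give a direct proof of the version we need.

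Section~\ref{sec:Comparison} contains the comparison principles. In Section~\ref{sec:Barriers} we compute the Monge--Amp\`ere measures of the two explicit barriers. Theorem~\ref{thm:Cones} and its corollaries are proved in Sections~\ref{sec:ProofCones} and~\ref{sec:ProofCorollaries}, and Theorem~\ref{thm:Domains} in Section~\ref{sec:ProofDomains}.

\section{Comparison principles}
\label{sec:Comparison}
Throughout, strictly convex means having positive definite Hessian. For a smooth strictly convex function $G$ we write
$$ \mathcal M(G)=e^{-2G}\det D^2G. $$
The Cheng--Yau equation is then $\mathcal M(G)=1$, and
\begin{equation}
\label{eq:Shift}
\mathcal M(G+c)=e^{-2c}\mathcal M(G)
\end{equation}
for every constant $c$. We begin with the statement behind all the equality cases.
\begin{lemma}
\label{lemma:Strong}
Let $G_1\leq G_2$ be smooth strictly convex functions on a connected open set, with $\mathcal M(G_1)\geq1\geq\mathcal M(G_2)$. Then either $G_1<G_2$ everywhere or $G_1=G_2$ everywhere.
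\end{lemma}
\begin{proof}
Put $v=G_2-G_1\geq0$ and
$$ (a^{ij})=\int_0^1\left((1-s)D^2G_1+sD^2G_2\right)^{-1}ds. $$
This matrix is smooth and positive definite, and
$$ \sum_{i,j}a^{ij}v_{ij}=\log\det D^2G_2-\log\det D^2G_1\leq2v. $$
By Hopf's strong maximum principle, $v$ is either positive or identically zero.
\end{proof}

\subsection{Cones}
Let $C\subset\R^n$ be a proper cone and put $d=n-1$. We choose linear coordinates $(y,t)\in\R^d\times\R$, preserving Lebesgue measure, in which
\begin{equation}
\label{eq:Section}
C=\{t(y,1):t>0,\ y\in\Omega\}
\end{equation}
for a bounded convex domain $\Omega$. Call a function $G$ on $C$ \emph{admissible} if it is smooth and strictly convex, tends to infinity at every point of $\partial C$, and satisfies $G(tx)=G(x)-n\log t$ for $t>0$.
\begin{lemma}
\label{lemma:Section}
Let $v$ be a smooth positive function on $\Omega$, and put $G(y,t)=-n\log(t\,v(y/t))$. Then $G$ is strictly convex if and only if $-D^2v$ is positive definite. In that case
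$$ \mathcal M(G)(y,1)=n^n\,v(y)^{d+2}\det(-D^2v(y)). $$
\end{lemma}
\begin{proof}
Put $H(y,t)=t\,v(y/t)$, so that
$$ D^2G=n\left(-\frac{D^2H}{H}+\frac{\nabla H\otimes\nabla H}{H^2}\right). $$
At $x=(y,1)$, homogeneity gives $D^2H\,x=0$ and $\langle\nabla H,x\rangle=H$. In the unimodular basis $e_1,\ldots,e_d,x$, the form $D^2G$ therefore has the matrix
$$ n\begin{pmatrix}-v^{-1}D^2v+v^{-2}\nabla v\otimes\nabla v & v^{-1}\nabla v\\ v^{-1}\nabla v^T&1\end{pmatrix}. $$
The Schur complement of the lower right entry is $-nv^{-1}D^2v$. This proves the first statement and shows that $\det D^2G=n^nv^{-d}\det(-D^2v)$. Finally, $e^{-2G}=v^{2d+2}$ at $x$.
\end{proof}
In particular, if $w$ solves \eqref{eq:AffineSphere}, then by \eqref{eq:Shift} the Cheng--Yau potential of $C$ is the admissible function
\begin{equation}
\label{eq:Fw}
F(y,t)=\frac n2\log n-n\log(t\,w(y/t)).
\end{equation}
\begin{lemma}
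\label{lemma:ConeComparison}
If $G_1$ and $G_2$ are admissible and $\mathcal M(G_1)\geq1\geq\mathcal M(G_2)$, then $G_1\leq G_2$.
\end{lemma}
\begin{proof}
Put $v_i(y)=e^{-G_i(y,1)/n}$. These functions extend continuously to $\overline\Omega$ and vanish on $\partial\Omega$. By homogeneity it suffices to show that $v_2\leq v_1$. If this fails, then $v_2-v_1$ has a positive maximum at an interior point. At that point $v_2>v_1$ and $-D^2v_2\geq-D^2v_1>0$. Lemma~\ref{lemma:Section} then gives $\mathcal M(G_2)>\mathcal M(G_1)$, a contradiction.
\end{proof}

\subsection{Bounded domains}
\begin{lemma}
\label{lemma:DomainComparison}
Let $G_1$ and $G_2$ be smooth strictly convex functions on a bounded convex domain $\Omega\subset\R^n$. Assume that $G_2\to\infty$ at $\partial\Omega$ and $\mathcal M(G_1)\geq1\geq\mathcal M(G_2)$. Then $G_1\leq G_2$.
\end{lemma}
\begin{proof}
We may assume $0\in\Omega$. For $0<s<1$, the function $G^s(x)=G_1(sx)+n\log s$ is smooth on $\overline\Omega$ and satisfies $\mathcal M(G^s)\geq1$. The difference $G^s-G_2$ attains its maximum at an interior point. There $D^2G^s\leq D^2G_2$, so
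$$ e^{2G^s}\leq\det D^2G^s\leq\det D^2G_2\leq e^{2G_2}. $$
Thus the maximum is nonpositive. Now let $s\to1$.
\end{proof}

\section{The universal and entropic barriers}
\label{sec:Barriers}
\subsection{Isotropic constants}
\label{sec:Isotropic}
For a convex body $K\subset\R^d$, let $\Cov(K)$ be the covariance matrix of the uniform probability measure on $K$. The quantity
$$ I(K)=\frac{\det\Cov(K)}{|K|^2} $$
is affinely invariant. It is the $2d$-th power of the isotropic constant of $K$. We will use the bounds
\begin{equation}
\label{eq:IsotropicBounds}
\frac{1}{(d+2)^d\omega_d^2}\leq I(K)\leq\frac{(d!)^2}{(d+1)^{d+1}(d+2)^d}.
\end{equation}
Equality holds on the left exactly for ellipsoids, and on the right exactly for simplices.

The left inequality is classical. After an affine map, $K$ has barycenter $0$, volume $\omega_d$ and scalar covariance. Among sets of this volume, $\int_K|y|^2dy$ is uniquely minimized by the unit ball, whose covariance is $(d+2)^{-1}$ times the identity. The right inequality, with its equality case, is the main theorem of \cite{OpenAIEntropy}.

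For Theorem~\ref{thm:Domains} we need the corresponding statement for measures. If $\mu$ has a log-concave probability density $f$ on $\R^n$ and $\Ent(\mu)=-\int f\log f$, then
\begin{equation}
\label{eq:EntropyBounds}
(2\pi e)^{-n}e^{2\Ent(\mu)}\leq\det\Cov(\mu)\leq e^{2\Ent(\mu)-2n}.
\end{equation}
The left inequality says that Gaussian measures maximize entropy for given covariance. The right one is also proved in \cite{OpenAIEntropy}. Equality holds in it exactly for invertible affine images of products of one-sided exponential laws.

\subsection{The barriers of a cone}
\begin{lemma}
\label{lemma:Admissible}
The functions $U_C$ and $E_C$ are admissible. The map $\xi\mapsto x=-\nabla U_{C^*}(\xi)$ is a diffeomorphism from $C^*$ to $C$, and at corresponding points
\begin{equation}
\label{eq:Legendre}
E_C(x)=-U_{C^*}(\xi),\quad \nabla E_C(x)=-\xi,\quad D^2E_C(x)=\left(D^2U_{C^*}(\xi)\right)^{-1}.
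\end{equation}
\end{lemma}
\begin{proof}
The admissibility of $U_C$ and the statement about the gradient map are classical \cite{Vinberg}. The supremum defining $E_C(x)$ is attained at the point $\xi$ corresponding to $x$, and Euler's identity gives $\langle\xi,x\rangle=n$. This proves the first identity in \eqref{eq:Legendre}. The other two are standard properties of the Legendre transform. It follows that $E_C$ is smooth and strictly convex and has the required homogeneity.

It remains to check the behaviour at a point $x_0\in\partial C$. Choose a nonzero $\xi_0\in\overline{C^*}$ with $\langle\xi_0,x_0\rangle=0$, and fix $\xi_1\in C^*$. By dominated convergence,
$$ U_{C^*}(\xi_1+s\xi_0)=\log\int_Ce^{-\langle\xi_1+s\xi_0,y\rangle}dy\to-\infty $$
as $s\to\infty$. Hence the supremum defining $E_C$ is infinite at $x_0$. A supremum of affine functions is lower semicontinuous, so $E_C(x)\to\infty$ as $x\to x_0$.
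\end{proof}

For $x\in C$, consider the $d$-dimensional convex body
$$K_x=\{\xi\in\overline{C^*}:\langle\xi,x\rangle=1\}.$$
The identity in the next lemma is due to Klartag \cite{Klartag}. We repeat the computation because the constant matters.
\begin{lemma}
\label{lemma:Determinant}
For every $x\in C$,
$$ \mathcal M(U_C)(x)=\frac{(d+1)^{d+1}(d+2)^d}{(d!)^2}\,I(K_x). $$
Consequently,
\begin{equation}
\label{eq:MBounds}
\kappa_n^{-2}\leq\mathcal M(U_C)\leq1\leq\mathcal M(E_C)\leq\kappa_n^2.
\end{equation}
For either barrier, the value $1$ is taken everywhere if $C$ is simplicial, and nowhere otherwise. The other extreme value is taken everywhere if $C$ is a Lorentz cone, and nowhere otherwise.
\end{lemma}
\begin{proof}
If $T$ is an invertible linear map, then $U_{TC}(Tx)=U_C(x)-\log|\det T|$. Hence $\mathcal M(U_C)(x)$ is invariant under linear changes of coordinates, as is $I(K_x)$. We may therefore assume that $x=e_n$ and $K_x=K\times\{1\}$, where $K\subset\R^d$ has barycenter $0$.

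Write $\xi=s(\eta,1)$ with $s>0$ and $\eta\in K$. Then $e^{-\langle\xi,x\rangle}d\xi=e^{-s}s^d\,ds\,d\eta$, so
$$ e^{U_C(x)}=d!\,|K|. $$
The Hessian $D^2U_C(x)$ is the covariance of this measure, normalized to have mass one. Under it, $s$ and $\eta$ are independent and $\eta$ is uniform on $K$. The variable $s$ has variance $d+1$ and second moment $(d+1)(d+2)$. Thus
$$ D^2U_C(x)=\begin{pmatrix}(d+1)(d+2)\Cov(K)&0\\0&d+1\end{pmatrix}, $$
and taking the determinant proves the identity.

The bounds on $\mathcal M(U_C)$ now follow from \eqref{eq:IsotropicBounds}. The body $K_x$ is a simplex exactly when $C^*$ is simplicial, and an ellipsoid exactly when $C^*$ is a Lorentz cone. Both classes of cones are preserved by duality, which gives the equality cases for $U_C$. Finally, \eqref{eq:Legendre} shows that
$$ \mathcal M(E_C)(x)=\frac{1}{\mathcal M(U_{C^*})(\xi)}. $$
The statements about $E_C$ follow by applying those about $U$ to $C^*$.
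\end{proof}

\section{Proofs of the main results}
\subsection{Proof of Theorem~\ref{thm:Cones}}
\label{sec:ProofCones}
\begin{proof}[Proof of Theorem~\ref{thm:Cones}]
By Lemma~\ref{lemma:Admissible} and \eqref{eq:Fw}, the functions $E$, $F$ and $U$ are admissible, and they remain so after adding constants. By \eqref{eq:MBounds} and \eqref{eq:Shift},
$$ \mathcal M(E)\geq1,\qquad\mathcal M(U-\log\kappa_n)\geq1, $$
while
$$ \mathcal M(U)\leq1,\qquad\mathcal M(E+\log\kappa_n)\leq1. $$
Since $\mathcal M(F)=1$, four applications of Lemma~\ref{lemma:ConeComparison} give \eqref{eq:Order} and \eqref{eq:Gap}.

Let $G$ be one of these four functions, and suppose that $G=F$ at some point. By Lemma~\ref{lemma:Strong}, $G=F$ everywhere, so $\mathcal M(G)=1$. By Lemma~\ref{lemma:Determinant}, $C$ is simplicial if $G$ is $E$ or $U$, and $C$ is a Lorentz cone in the other two cases. Conversely, for a cone of the corresponding type, Lemma~\ref{lemma:Determinant} gives $\mathcal M(G)=1$ everywhere. Applying Lemma~\ref{lemma:ConeComparison} in both directions then gives $G=F$.
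\end{proof}

\subsection{Proofs of the corollaries}
\label{sec:ProofCorollaries}
\begin{proof}[Proof of Corollary~\ref{cor:AffineSphere}]
Put $n=d+1$ and let $C$ be the cone \eqref{eq:Section} over $\Omega$. Then $C^*=\{(\eta,s):s>h_\Omega(-\eta)\}$. Integrating first in $s$, we get
$$ e^{U_C(y,1)}=\int_{\R^d}e^{-\langle\eta,y\rangle-h_\Omega(-\eta)}d\eta=d!\,|(\Omega-y)^\circ|. $$
By \eqref{eq:Fw}, $e^{F(y,1)}=n^{n/2}w(y)^{-n}$. Hence
$$ |(\Omega-y)^\circ|\,w(y)^{d+1}=\sigma_d\,e^{U(y,1)-F(y,1)}. $$
Since $\sigma_d\kappa_n=\omega_d$, the inequalities \eqref{eq:Pointwise} and their equality cases follow from Theorem~\ref{thm:Cones}.

To prove \eqref{eq:Sup}, take $\xi=ne_n\in C^*$. Then
$$ e^{U_{C^*}(\xi)}=\int_0^\infty e^{-nt}t^d|\Omega|\,dt=\frac{d!\,|\Omega|}{n^n}. $$
The point $-\nabla U_{C^*}(\xi)$ is the barycenter of the measure $e^{-nt}dy\,dt$ on $C$, which is $(b,1)$. By \eqref{eq:Legendre}, $\nabla E(b,1)=-ne_n$. So the convex function $y\mapsto E(y,1)$ attains its minimum at $b$, and
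$$ e^{E(b,1)}=\frac{n^n}{d!\,|\Omega|}. $$
It follows that, for every $y\in\Omega$,
$$ w(y)^{d+1}=\frac{|\Omega|}{\sigma_d}\,e^{E(b,1)-F(y,1)}. $$
The inequality $F(b,1)\leq E(b,1)+\log\kappa_n$ gives the first inequality in \eqref{eq:Sup}, with equality exactly for ellipsoids. The inequalities
$$ F(y,1)\geq E(y,1)\geq E(b,1) $$
give the last one. If equality holds there, then $F=E$ at the point where $w$ is maximal, so $\Omega$ is a simplex. If $\Omega$ is a simplex, then $F=E$ and equality holds at $y=b$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Manifolds}]
By \eqref{eq:Pointwise}, the density of $\Vol_F$ with respect to $\Vol_B$ lies between $\sigma_d/\omega_d$ and $1$. Integrating over $M$ gives the two inequalities. By Corollary~\ref{cor:AffineSphere}, each bound on the density is an identity for the stated domains and is strict everywhere for all others. This gives the equality cases.
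\end{proof}

\subsection{Proof of Theorem~\ref{thm:Domains}}
\label{sec:ProofDomains}
\begin{proof}[Proof of Theorem~\ref{thm:Domains}]
We drop the subscript $\Omega$ from $E$, $F$ and $U$.

\paragraph{Step 1: The universal barrier.}
For $x\in\Omega$, let $\nu_x$ be the probability measure on $\R^n$ with density $e^{-h_{\Omega-x}(\xi)-U(x)}$. It is log-concave, and $D^2U(x)=\Cov(\nu_x)$. The function $h_{\Omega-x}$ is homogeneous of degree one, so its mean under $\nu_x$ is $n$. Thus $\Ent(\nu_x)=n+U(x)$, and \eqref{eq:EntropyBounds} gives
\begin{equation}
\label{eq:MU}
\left(\frac{e}{2\pi}\right)^n\leq\mathcal M(U)<1.
\end{equation}
The last inequality is strict because $\nu_x$ has full support, whereas an affine image of a product of one-sided exponential laws does not.

Let $x_0\in\partial\Omega$ and let $\xi_0$ be an outer normal at $x_0$. Then $h_{\Omega-x_0}(\xi+s\xi_0)\leq h_{\Omega-x_0}(\xi)$ for all $\xi$ and all $s\geq0$. Hence the integral defining $U$ diverges at $x_0$. By Fatou's lemma, $U\to\infty$ at $\partial\Omega$.

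\paragraph{Step 2: The entropic barrier.}
Put $\Lambda(\xi)=\log\int_\Omega e^{\langle\xi,y\rangle}dy$, and let $\mu_\xi$ be the probability measure on $\Omega$ with density $e^{\langle\xi,y\rangle-\Lambda(\xi)}$. The map $\nabla\Lambda$ sends $\xi$ to the barycenter $x$ of $\mu_\xi$, and it is a diffeomorphism from $\R^n$ onto $\Omega$ (see \cite{BubeckEldan}). At corresponding points,
$$ E(x)=n-\Ent(\mu_\xi),\qquad D^2E(x)=\Cov(\mu_\xi)^{-1}. $$
Hence \eqref{eq:EntropyBounds} gives
\begin{equation}
\label{eq:ME}
1<\mathcal M(E)\leq\left(\frac{2\pi}{e}\right)^n.
\end{equation}
The first inequality is strict because $\mu_\xi$ has bounded support.

With $x_0$ and $\xi_0$ as in Step 1, $\int_\Omega e^{s\langle\xi_0,y-x_0\rangle}dy\to0$ as $s\to\infty$. So the supremum defining $E$ is infinite at $x_0$, and by lower semicontinuity $E\to\infty$ at $\partial\Omega$.

\paragraph{Step 3: Comparison.}
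By \eqref{eq:MU}, \eqref{eq:ME} and \eqref{eq:Shift}, Lemma~\ref{lemma:DomainComparison} gives $E\leq F\leq U$ as well as \eqref{eq:GapDomain}. Neither $E$ nor $U$ solves $\mathcal M(G)=1$, so Lemma~\ref{lemma:Strong} gives the strict inequalities \eqref{eq:OrderDomain}.

\paragraph{Step 4: Sharpness.}
Let $\Omega=(0,1)^n$ and $x=(\epsilon,\ldots,\epsilon)$. Then
$$ U(x)=-n\log\epsilon-n\log(1-\epsilon). $$
Taking $\xi=-(1/\epsilon,\ldots,1/\epsilon)$ in the definition of $E$ gives $E(x)\geq-n\log\epsilon$. Thus $U(x)-E(x)\to0$ as $\epsilon\to0$, and both gaps in \eqref{eq:OrderDomain} can be arbitrarily small.
\end{proof}

\end{document}
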